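\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{On equigeneric deformations of terminal Fano threefolds}
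\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J30, 14B07, 32S30}
\maketitle

\section{Introduction}

\noindent A complex projective threefold $X$ will be called a \emph{terminal Fano threefold} if it is Gorenstein with at most terminal singularities and $-K_X$ is ample. Its singular points are isolated compound Du Val (cDV) points \cite{Re}. We call $X$ \emph{nodal} if all of them are ordinary double points.

By a theorem of Namikawa \cite{Na1}, extending work of Friedman \cite{Fr}, the deformations of $X$ are unobstructed and $X$ has a smoothing. A smoothing preserves the degree and the Picard number $\rho(X)$. In general it changes two other basic invariants: the rank of the divisor class group $\Cl(X)$, and the dimension of the intermediate Jacobian
\[h(X):=\tfrac12\dim IH^3(X,\QQ).\]
The number $h(X)$ is the analogue of the geometric genus of a curve.

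Every integral plane curve is a limit of nodal curves of the same degree and geometric genus. This fact underlies the theory of Severi varieties (\cite{Za}, \cite{AC}; see \cite{DS} for curves on other surfaces). In this paper we prove the corresponding statement for terminal Fano threefolds.

\medskip

\noindent {\sc Splitting singularities into nodes.}
Let $p$ be an isolated cDV point with Milnor number $\mu_p$. Let $\sigma_p$ be the second Betti number of its link, which is also the rank of the local analytic class group. We set
\[\delta_p:=\frac{\mu_p+\sigma_p}{2},\qquad \delta(X):=\sum_{p\in\Sing X}\delta_p .\]
A node has $\delta_p=1$. For the singularity $uv=f(x,y)$ one recovers the $\delta$-invariant of the plane curve $f=0$. For topological reasons, a small deformation of $X$ has at most $\delta(X)$ nodes.

\begin{question}\label{question}
Does $X$ deform to a threefold with $\delta(X)$ nodes?
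\end{question}

The main difficulty is global. The nodes of a nodal Fano threefold can be deformed independently \cite{Fr}, but this fails for general cDV points \cite{Na1}. The smoothing theorems in \cite{Na1}, \cite{NS} and \cite{FL} control local deformations only modulo a certain subspace, and the deformations needed here lie in that subspace. On Calabi--Yau threefolds the splitting into nodes can really be obstructed: Namikawa found a small resolution whose exceptional curves cannot be deformed to disjoint $(-1,-1)$-curves (\cite{Na2}, see also \cite{Ro}).

For Fano threefolds the answer is positive:

\begin{theorem}\label{main}
Let $X$ be a terminal Fano threefold. Then $X$ has arbitrarily small deformations $X'$ which are nodal with exactly $\delta(X)$ nodes. They satisfy
\[\rk\Cl(X')=\rk\Cl(X)\quad\text{and}\quad h(X')=h(X).\]
\end{theorem}

No assumption is made on the Picard number, on factoriality, or on the existence of a small resolution.

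\medskip

\noindent {\sc Severi varieties.}
The theorem describes the closures of all nodal strata in the deformation space.

\begin{corollary}\label{severi}
Let $(X_t)_{t\in B}$ be the Kuranishi family of a terminal Fano threefold $X$, and let $0\le k\le\delta(X)$. Then $\{t\in B\mid \delta(X_t)\ge k\}$ is an analytic subset of pure codimension $k$. The general point of each of its components corresponds to a nodal threefold with exactly $k$ nodes.
\end{corollary}

Ciliberto and Galati \cite{CG} ask which Severi varieties contain a given singular surface of $\PP_3$ in their closure. Kloosterman \cite{Kl} gives upper and lower bounds for the same problem for hypersurfaces, mainly with an ordinary multiple point. We obtain an exact answer in two cases which, as far as we know, were open.

\begin{corollary}\label{hyper}
Let $Y$ be a quartic in $\PP_4$ with terminal singularities, or a sextic in $\PP_3$ whose double solid has terminal singularities. Let $X$ be the quartic or the double solid, respectively. Then $Y$ is a limit of nodal hypersurfaces with $k$ nodes if and only if $k\le\delta(X)$.
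\end{corollary}

This covers all sextic surfaces with only isolated double points and ordinary triple points.

\medskip

\noindent {\sc Bounding the singularities.}
Namikawa \cite{Na1} showed that a terminal Fano threefold with smoothing $Y$ satisfies
\begin{equation}\label{nambound}
|\Sing X|\le 20-\rho(Y)+h^{1,2}(Y).
\end{equation}
The right hand side is at most $71$. For factorial threefolds see \cite{Pr}. Theorem~\ref{main} turns any bound on the number of nodes into a bound on $\delta(X)$. Combined with the theorem of Jaffe and Ruberman on nodal sextics \cite{JaRu}, it gives:

\begin{theorem}\label{bound}
Every terminal Fano threefold $X$ satisfies
\[\sum_{p\in\Sing X}(\mu_p+\sigma_p)\le 130.\]
In particular $X$ has at most $65$ singular points. Both bounds are sharp.
\end{theorem}

The proof of Theorem~\ref{main} follows the plan of the classical argument for curves, in which one compares the conductor with the equisingular ideal (\cite{Za}, \cite{AC}, \cite{DH}). The conductor is replaced by a module of local deformations studied in \cite{NS} and \cite{FL}. The main new step is Proposition~\ref{onto}: at any one singular point, the generators of this module are realized by global deformations.

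\section{Compound Du Val points}

\noindent In this section $(X,p)$ is a singular isolated cDV point, $X$ is a small contractible Stein representative, $U=X\setminus\{p\}$, and $\fm_p$ is the maximal ideal. Homology has rational coefficients. The base $B_p$ of the semiuniversal deformation is smooth, with tangent space
\[T^1_p\simeq H^1(U,T_U)\]
by \cite{Sch}. Nearby fibers again have only isolated cDV points. We refer to \cite{Lo} for standard facts on hypersurface singularities.

Let $M_p$ be the Milnor fiber. The intersection form on $H_3(M_p)$ is alternating, and its radical $H_3(\partial M_p)$ has dimension $\sigma_p$. So $\delta_p$ is the dimension of a maximal isotropic subspace, and every such subspace contains the radical.

\begin{lemma}\label{semi}
Let $X'$ be a nearby fiber of a deformation of $(X,p)$. Then the orthogonal sum of the spaces $H_3(M_q)$, $q\in\Sing X'$, embeds isometrically in $H_3(M_p)$. In particular $\sum_q\delta_q\le\delta_p$.
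\end{lemma}

\begin{proof}
The $M_q$ are disjoint subsets of $M_p$, and collapsing them gives $X'$ up to homotopy. Hence the kernel of $\bigoplus H_3(M_q)\to H_3(M_p)$ is a quotient of $H_4(X')$. This group vanishes since $X'$ is Stein of dimension three. For the inequality, take the sum of maximal isotropic subspaces of the $H_3(M_q)$.
\end{proof}

To show that this bound is attained, we regard $X$ as a family of surfaces, as in \cite{Re}, \cite{Fr} and \cite{KM}.

\begin{proposition}\label{local}
There are arbitrarily small deformations of $(X,p)$ whose singularities are exactly $\delta_p$ nodes.
\end{proposition}

\begin{proof}
Choose $t\in\fm_p$ such that $S=\{t=0\}$ is Du Val. Let $R$ be its root system, $r$ the rank, $W$ the Weyl group and $\fh$ the reflection representation. By \cite{Br}, the base of the semiuniversal deformation of $S$ is the target of the quotient map $\chi\colon\fh\to\fh/W\simeq\CC^r$. The discriminant has an equation $D$ with $D\circ\chi=\prod_{\alpha\in R}\alpha$, and the monodromy on $H^2$ of a smooth fiber is the action of $W$ on $\fh$.

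The family $t\colon X\to\Delta$ is induced by an arc $\gamma\colon\Delta\to\fh/W$. By the L\^e--Greuel formula, $D\circ\gamma$ vanishes at $0$ to order $n=\mu_p+r$. Lift $\gamma$ to a Puiseux series $\tilde\gamma$ with values in $\fh$, and let $w\in W$ be its monodromy. The Wang sequence gives $H^2(U\setminus S,\CC)=\fh^w$. The Gysin sequence gives $H^2(U,\CC)=H^2(U\setminus S,\CC)$, because $S$ is principal and its link is a rational homology sphere. Hence $c:=r-\dim\fh^w$ equals $r-\sigma_p$, and
\begin{equation}\label{count}
n-c=2\delta_p .
\end{equation}

We will deform $\gamma$ so that its branching is spread over $c$ simple branch points. By \cite[Lemma 2]{Ca}, $w$ is a product of $c$ reflections $s_1,\dots,s_c$. The group $G$ which they generate satisfies $\fh^G=\fh^w$. Choose distinct points $a_1,\dots,a_c\in\CC$, and a Galois cover $\nu\colon C\to\PP_1$ with group $G$, unramified outside the $a_i$ and $\infty$, with monodromy $s_i$ around $a_i$ and $w$ along a large circle. Put
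\[\sV=(\nu_*\sO_C\otimes\fh)^G .\]
Its sections are the locally bounded multivalued holomorphic maps to $\fh$ with this monodromy.

Let $v_1,\dots,v_r$ be a basis of $\fh$ with $wv_j=e^{2\pi i\lambda_j}v_j$ and $0\le\lambda_j<1$. Since $w$ is real, $\sum\lambda_j=c/2$. So each $a_i$ contributes $-1/2$ to the degree of $\sV$, and $\infty$ contributes $-c/2$. Thus $\deg\sV=-c$. As $h^0(\sV)=\dim\fh^G=r-c$, Riemann--Roch gives $H^1(\sV)=0$.

Therefore $\sV$ has sections $u_j$ over $\CC$ such that $u_j(t)-t^{\lambda_j}v_j$ is bounded near $\infty$. If $\lambda_j=0$ we take $u_j=v_j$. The function $\det(u_1,\dots,u_r)^2$ is a polynomial of degree $c$ vanishing at each $a_i$. So it has simple zeros there and no other zeros, which means that the $u_j$ form a frame of $\sV$ over $\CC$.

Write $\tilde\gamma=\sum f_j(t)\,t^{\lambda_j}v_j$ with $f_j$ holomorphic, and let $m$ be the order of $w$. For small $\eta\ne0$ and $e\in\CC^r$ define
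\[\gamma_{\eta,e}(t)=\chi\Big(\sum_j\big(f_j(t)+e_j\big)\,\eta^{m\lambda_j}\,u_j(t/\eta^m)\Big).\]
This is single valued and holomorphic in $(t,\eta,e)$. For $t\neq0$ and $\eta\to0$, the term $\eta^{m\lambda_j}u_j(t/\eta^m)$ tends to $t^{\lambda_j}v_j$ locally uniformly. By the extension theorems of Riemann and Hartogs, $\gamma_{\eta,e}$ extends to $\eta=0$, and $\gamma_{0,0}=\gamma$. So these arcs define a deformation of $(X,p)$.

Fix $\eta\ne0$, take $e$ general and put $b_i=\eta^ma_i$. Since the $u_j$ form a frame, Sard's theorem shows that away from the $b_i$ the lifted arc meets the mirrors transversally and one at a time. At $b_i$ it passes through a general point of one mirror, and the corresponding root restricts to a unit times $\sqrt{t-b_i}$. Hence $D\circ\gamma_{\eta,e}$ has simple zeros at the $c$ points $b_i$, and all its other zeros are double. By \eqref{count} there are $\delta_p$ double zeros.

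Over each zero the surface has a single singular point, of type $A_1$, where the threefold has equation $x^2+y^2+z^2=D(\gamma_{\eta,e}(t))$. This is a smooth point for a simple zero, and a node for a double zero.
\end{proof}

\begin{remark}
For $w=1$ this is the known splitting of the exceptional set of a small resolution into $(-1,-1)$-curves (\cite{Fr}, \cite{Na2}). The expression $(n-c)/2$ also occurs in Lie theory, as the dimension of an affine Springer fiber \cite{Be}. The corresponding strata in the space of arcs are studied in \cite{GKM}.
\end{remark}

The fibers whose singularities are exactly $\delta_p$ nodes form a constructible subset of $B_p$. By openness of versality it is smooth of codimension $\delta_p$. We denote its closure by $N_p$. By Proposition~\ref{local}, $N_p$ is an analytic set of pure codimension $\delta_p$ containing the origin.

Next we turn to first order deformations. Let $\pi\colon\tilde X\to X$ be a resolution which is an isomorphism over $U$, such that the reduced exceptional divisor $E$ has simple normal crossings. Put
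\[\sF=\Omega^2_{\tilde X}(\log E)(-E).\]
A generator of $\omega_X$ identifies $\sF|_U$ with $T_U$.

\begin{theorem}[\cite{St1}, {\cite[\S2]{NS}}, \cite{St2}, {\cite[Theorem 2.1]{FL}}]\label{hodge}
We have $H^2(\tilde X,\sF)=0$, and the restriction $H^1(\tilde X,\sF)\to T^1_p$ is injective. Its image $A_p$ is a submodule of codimension $\delta_p$, independent of $\pi$.
\end{theorem}

In the notation of these papers, the codimension is $b^{1,1}+\sigma_p$, and $\mu_p=2b^{1,1}+\sigma_p$.

\begin{remark}\label{node}
We have $A_p=0$ if and only if $p$ is a node. Indeed, if $A_p=0$ then $\dim B_p=\delta_p$. So $N_p$ is the origin, and $X$ itself is nodal. The converse is clear.
\end{remark}

We will use two standard exact sequences. If $E+S$ is a simple normal crossing divisor on a smooth threefold and $S$ is smooth, then we have
\begin{gather}
0\to\Omega^2(\log E)(-E)\to\Omega^2(\log(E+S))(-E)\to\Omega^1_S(\log E)(-E)\to0,\label{res1}\\
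0\to\Omega^2(\log(E+S))(-E)\to\Omega^2(\log E)(S-E)\to\omega_S(S)\to0.\label{res2}
\end{gather}

\begin{lemma}\label{equising}
Suppose that $\fm_p\sO_{\tilde X}=\sO_{\tilde X}(-Z)$ for a divisor $Z$. Then:
\begin{enumerate}
\item $H^2(\tilde X,\sF(-Z))=0$, and the image of $H^1(\tilde X,\sF(-Z))$ in $T^1_p$ is $\fm_pA_p$;
\item the image of $H^1(\tilde X,T_{\tilde X}(-\log E))$ in $T^1_p$ is contained in $\fm_pA_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in\fm_p$ be general. Its divisor on $\tilde X$ is $S+Z$, where $S$ is a resolution of a Du Val singularity and $E+S$ has simple normal crossings. Multiplication by $t$ is an isomorphism $\sF(S)\simeq\sF(-Z)$.

The bundle $\sO(S)\simeq\sO(-Z)$ is $\pi$-nef, so $H^1(\omega_S(S))=0$ by relative Kawamata--Viehweg vanishing. We also have $H^1(\Omega^1_S(\log E)(-E))=0$. To see this, consider the spectral sequence with $E_1^{i,j}=H^j(\Omega^i_S(\log E)(-E))$. It converges to $H^*(S,S\cap E)=0$. The terms $E_1^{0,1}$ and $E_1^{2,1}$ vanish since the singularity is rational, so $E_1^{1,1}=E_\infty^{1,1}=0$.

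Coherent sheaves on $S$ have no $H^2$. By \eqref{res1} and \eqref{res2}, the map $H^j(\sF)\to H^j(\sF(S))$ is therefore onto for $j=1,2$. Hence $H^2(\sF(-Z))=0$, and the image of $H^1(\sF(-Z))$ is $tA_p$. This image contains $\fm_pA_p$, because $\fm_p\sF\subset\sF(-Z)$. This proves (1).

Contraction with a generator of $\omega_X$ identifies $T_{\tilde X}(-\log E)$ with $\sF(-K_{\tilde X/X})$. The pair $(X,\{t=0\})$ is canonical by \cite[Theorem 7.9]{Ko}, that is, $K_{\tilde X/X}\ge Z$. So (2) follows from (1).
\end{proof}

\section{Anticanonical divisors through a singular point}

\noindent Now let $X$ be a terminal Fano threefold. Its space of first order deformations is $T^1_X\simeq H^1(X_{\rm reg},T_X)$. The aim of this section is the following result.

\begin{proposition}\label{onto}
For every $p\in\Sing X$ the natural map
\[T^1_X\longrightarrow\ T^1_p/\fm_pA_p\ \oplus\bigoplus_{q\in\Sing X,\ q\ne p}T^1_q/A_q\]
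is surjective.
\end{proposition}

We first study the linear system $\mathcal M\subset|{-}K_X|$ of divisors containing $p$. Put
\[X^\circ=X\setminus(\Sing X\cup\Bs\mathcal M),\]
and let $\phi\colon X^\circ\to\PP_N$ be the morphism defined by $\mathcal M$.

\begin{lemma}\label{projection}
Assume that $p$ is not a node. Then $\dim(X\setminus X^\circ)\le1$, and one of the following holds.
\begin{enumerate}
\item[(A)] The map $\phi$ is generically finite, and all its fibers have dimension at most one.
\item[(B)] The image of $\phi$ is a surface. The general fiber and all two-dimensional fibers are irreducible. There is an involution $\tau$ of $X$ which fixes $p$ and acts as $-1$ on $H^0(X,\omega_X^{-1})$.
\end{enumerate}
In case {\rm(B)} there are two possibilities:
\begin{enumerate}
\item[(B1)] the germ $(X,p)$ has an equation $y^2=f(z_1,z_2,z_3)$;
\item[(B2)] $X=\{Q(x_1,\dots,x_4)=y^2-f_4(x_0,\dots,x_4)=0\}\subset\PP(1^5,2)$, where $Q$ is a quadratic form of rank four, and $p=(1:0:\dots:0)$.
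\end{enumerate}
In both of them $\tau$ changes the sign of $y$.
\end{lemma}

\begin{proof}
We begin with two observations. Suppose that a nontrivial involution fixes a divisor pointwise and preserves each member of $|{-}K_X|$. Then it acts on $H^0(\omega_X^{-1})$ by a scalar, and evaluation at a general point of the fixed divisor shows that the scalar is $-1$. This applies to all the involutions below.

Secondly, all points of $X$ have simply connected links. So if $X$ is a complete intersection in $\PP(1^k,2,3)$, it avoids the two singular points of this space.

\smallskip

1.) Suppose that $|{-}K_X|$ is free, and let $\varphi\colon X\to V$ be the finite morphism onto the anticanonical image. Then $\Bs\mathcal M$ is finite, and $\phi$ is $\varphi$ followed by the projection from $\varphi(p)$. We are in case (A) unless $V$ is a cone with vertex $\varphi(p)$, so assume that it is.

Then $\varphi$ is not an embedding, since $p$ has multiplicity two while an anticanonically embedded threefold has degree at least four. By \cite[Theorems 1.5 and 2.12]{PCS}, $\varphi$ is a double cover, and $V$ is $\PP_3$, a quadric, the cone over the Veronese surface, or the image of a scroll. Let $\tau$ be the covering involution. At a smooth fixed point its differential has determinant $-1$, so it is a reflection or $-{\rm id}$. Hence $V$ has isolated singularities.

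If $V=\PP_3$, the branch sextic has multiplicity at most three at $\varphi(p)$, because $p$ is cDV. A general line through $\varphi(p)$ meets it transversally at some other point, so the preimage of this line is irreducible. We are in case (B1).

If $V$ is a quadric cone, it has rank four. Since $p$ is not a node, $\varphi$ is ramified at $p$, so $f_4$ vanishes at the vertex. Its linear part there is nonzero, because $p$ is a hypersurface singularity. Thus $f_4$ has a simple zero on a general line through the vertex, and the preimage of this line is irreducible. We are in case (B2).

If $V$ is the Veronese cone, then $X$ is a sextic $y^2=u^3+a_4(x)u+a_6(x)$ in $\PP(1^3,2,3)$. The point over the vertex is smooth, so this case does not occur.

Finally let $V$ be the image of the scroll $\mathbb F(d_1,d_2,0)$, with $d=d_1+d_2\ge3$. Here $d_1\ge d_2>0$, since $V$ has isolated singularities. By \cite[Theorem 1.5]{PCS}, $X$ is the anticanonical model of a double cover $X^+$ of the scroll. The branch divisor lies in $|4H-2(d-2)F|$, where $H$ is the tautological class and $F$ a fiber. The map $X^+\to X$ is small, so $X^+$ is terminal. Therefore the branch divisor is not singular along the contracted section $\{x_1=x_2=0\}$, where $x_1,x_2,x_3$ are the fiber coordinates.

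In its equation, the coefficients of $x_3^4$, $x_2x_3^3$ and $x_1x_3^3$ are binary forms of degrees
\[4-2d<0,\qquad d_2+4-2d<0,\qquad d_1+4-2d\le 3-d .\]
So $(d_1,d_2)=(2,1)$, and the last coefficient is a nonzero constant. Then $X^+$ is smooth along the curve over $p$. Normal coordinates along this curve are $x_2$ and the square root of the branch equation, and both have degree $-1$ on it. It is a $(-1,-1)$-curve and $p$ is a node, contrary to our assumption.

\smallskip

2.) Suppose that $|{-}K_X|$ has base points. These threefolds are listed in \cite[Theorem 1.1]{JR}. Those called $X_{2m-2}$ there are not terminal, as their terminal modifications contract a divisor \cite[\S7]{JR}. The product of $\PP_1$ and a surface has no isolated singular point. Two cases remain.

In the first one, $X=\{Q(x)=0,\ y^2=u^3+a_4(x)u+a_6(x)\}\subset\PP(1^4,2,3)$. The quadric $Q$ has rank four, as otherwise $X$ is singular along a curve. So the unique base point $\{x=0\}$ is a node.

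In the second one, $X$ is the blowup of a del Pezzo threefold $y^2=u^3+a_4(x)u+a_6(x)$ in $\PP(1^3,2,3)$ along the curve $\{x_1=x_2=0\}$. The base locus is a curve contained in $X_{\rm reg}$.

In both cases $p$ is not a base point. The anticanonical map $\varphi\colon X\setminus\Bs|{-}K_X|\to V$ is a family of affine Weierstrass cubics over a smooth surface $V$, which is a quadric or a cubic scroll. Hence $\dim\Bs\mathcal M=1$. The projection of $V$ from $\varphi(p)$ is birational, and its nonempty fibers are points or punctured lines. Their preimages under $\varphi$ are irreducible. We are in case (B1).
\end{proof}

Choose a resolution $\pi\colon\tilde X\to X$ which is an isomorphism over $X_{\rm reg}$, with simple normal crossing exceptional divisor $E$, and with $\fm_p\sO_{\tilde X}=\sO_{\tilde X}(-Z)$. In case (B) all resolutions are taken to be $\tau$-equivariant. Put
\[\sG=\Omega^2_{\tilde X}(\log E)(-E-Z)\otimes\pi^*\omega_X^{-1}.\]
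This is an extension of the tangent bundle of $X_{\rm reg}$.

\begin{lemma}\label{vanishing}
In case {\rm(A)} we have $H^2(\tilde X,\sG)=0$. In case {\rm(B)}, $\tau$ acts as $-1$ on $H^2(\tilde X,\sG)$.
\end{lemma}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{onto}]
By Theorem~\ref{hodge} and Lemma~\ref{equising} we have $R^2\pi_*\sG=0$, and the target of our map is the local cohomology group $H^2_E(\tilde X,\sG)$. The exact sequence
\[H^1(X_{\rm reg},T_X)\longrightarrow H^2_E(\tilde X,\sG)\longrightarrow H^2(\tilde X,\sG)\]
embeds the cokernel in $H^2(\tilde X,\sG)$.

Steenbrink's vanishing theorem \cite{St1} states that $H^j(\tilde X,\Omega^i(\log E)(-E)\otimes\pi^*L)=0$ for $L$ ample on $X$ and $i+j>3$. So $H^2(\tilde X,\sG(Z))=0$, and the same sequence for $\sG(Z)$ shows that
\begin{equation}\label{weak}
T^1_X\longrightarrow\bigoplus_{q\in\Sing X}T^1_q/A_q\quad\text{is surjective.}
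\end{equation}
If $p$ is a node, then $A_p=0$ and we are done. In case (A) we are done by Lemma~\ref{vanishing}. In case (B) the lemma shows that the $\tau$-invariant part of the target lies in the image, and it remains to treat the anti-invariant part.

In case (B1), $\tau$ acts trivially on $T^1_p=\CC\{z_1,z_2,z_3\}/(f,\partial f)$. The anti-invariant part of the target is then the same as in \eqref{weak}.

In case (B2), every singular point $q\ne p$ lies over a smooth point of the quadric, so $\tau$ acts trivially on $T^1_q$. The module $T^1_p$ is the quotient of $\sO_{X,p}^2$ by the submodule generated by $(\partial_iQ,-\partial_if_4)$, $1\le i\le4$, and $(0,2y)$. As the $\partial_iQ$ generate the ideal $(x_1,\dots,x_4)$, its anti-invariant part is spanned by $(y,0)$. This class comes from the global anti-invariant deformation which replaces $Q$ by $Q+\varepsilon y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vanishing}]
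By Serre duality we have to study $H^1(\tilde X,\sG')$, where
\[\sG'=\sG^\vee\otimes\omega_{\tilde X}=\Omega^1_{\tilde X}(\log E)(Z)\otimes\pi^*\omega_X .\]
The group $H^1_E(\tilde X,\sG')$ is dual to $R^2\pi_*\sG=0$, and the complement of $X^\circ$ in $X_{\rm reg}$ has codimension at least two. Hence the restriction
\begin{equation}\label{restr}
H^1(\tilde X,\sG')\longrightarrow H^1(X^\circ,\sG')
\end{equation}
is injective.

Take a smooth projective modification $\nu\colon\hat X\to\tilde X$, isomorphic over $X^\circ$, such that $\hat E=\hat X\setminus X^\circ$ is a simple normal crossing divisor and $\phi$ extends to a morphism $\hat\phi$. Let $s\in H^0(\omega_X^{-1})$ define a general member of $\mathcal M$, corresponding to a hyperplane $H\subset\PP_N$. The divisor of $s$ on $\hat X$ is $S+\hat Z$, where $S=\hat\phi^*H$, and $\hat Z\ge\nu^*Z$ is supported on $\hat E$. By Bertini's theorem $S$ is smooth and irreducible, and $S+\hat E$ has simple normal crossings.

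Pulling back and multiplying by $s$ gives a map
\[H^1(\tilde X,\sG')\longrightarrow H^1\big(\hat X,\Omega^1_{\hat X}(\log\hat E)(-S)\big).\]
It is injective, because \eqref{restr} factors through it. In case (B) it anticommutes with $\tau$, since $\tau^*s=-s$. The target is dual to
\[P:=H^2\big(\hat X,\Omega^2_{\hat X}(\log\hat E)(S-\hat E)\big).\]
So it suffices to show that $P=0$ in case (A), and that $\tau$ acts trivially on $P$ in case (B).

The image of $\phi$ has dimension at least two, so $\sO_S(S)$ is globally generated and nontrivial. Thus $H^2(\omega_S(S))=0$. By \eqref{res2}, $P$ is a quotient of $H^2(\hat X,\Omega^2(\log(\hat E+S))(-\hat E))$. By the degeneration of the Hodge spectral sequence \cite[Theorem 3.2]{EV}, this group is a graded piece of
\[H^4(\hat X\setminus S,\ \hat E\setminus S;\ \CC)=\mathbb H^4(\PP_N\setminus H,\ R\phi_!\CC).\]
It is therefore enough to consider the groups
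\[H^{4-b}(\PP_N\setminus H,\ R^b\phi_!\CC),\qquad 0\le b\le4 .\]
The stalks of $R^b\phi_!\CC$ are the groups $H^b_c$ of the fibers of $\phi$. By Artin's theorem, the cohomology of a constructible sheaf on the affine space $\PP_N\setminus H$ vanishes in degrees above the dimension of its support.

In case (A), the support has dimension three for $b=0$ and at most one for $b=1,2$, and it is empty for $b\ge3$. All five groups vanish.

In case (B), the support has dimension at most two for $b=0,1$, and it is finite for $b=3$. These three groups vanish. The involution $\tau$ preserves each fiber, and it acts trivially on the top cohomology with compact supports of an irreducible fiber. So the anti-invariant part of $R^4\phi_!\CC$ is zero, and that of $R^2\phi_!\CC$ has support of dimension at most one. Hence $\tau$ acts trivially on the two remaining groups.
\end{proof}

\section{Fano threefolds with many nodes}

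\noindent Let $X$ be a terminal Fano threefold and $(X_t)_{t\in B}$ its Kuranishi family. The base $B$ is smooth by \cite{Na1}. After shrinking $B$, all fibers are terminal Fano threefolds and the family is versal at every point. In particular the Kodaira--Spencer maps $T_tB\to T^1_{X_t}$ are surjective.

\begin{proof}[Proof of Theorem~\ref{main}, existence]
For each $p\in\Sing X$ there is a holomorphic map $\beta_p\colon B\to B_p$ which induces the deformation of the germ $(X,p)$. Let $\Sigma$ be an irreducible component of $\bigcap_p\beta_p^{-1}(N_p)$ through the origin. Since the spaces $B_p$ are smooth,
\begin{equation}\label{codim}
\operatorname{codim}_B\Sigma\le\delta(X).
\end{equation}
For $t\in\Sigma$, the part of $X_t$ near $p$ is a limit of fibers with $\delta_p$ nodes. Lemma~\ref{semi}, applied at the singular points of $X_t$ and at those of $X$, gives $\delta(X_t)=\delta(X)$.

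Now take $t\in\Sigma$ general. Near $t$, the space $\Sigma$ is smooth and the singular points of the fibers form disjoint sections. Resolve the total space of the family over $\Sigma$, together with the ideal of these sections. By generic smoothness we may assume that the resolution and all strata of its exceptional divisor are smooth over $\Sigma$ near $t$. It then induces, at each $q\in\Sing X_t$, a resolution as in Lemma~\ref{equising}, and the map $T_t\Sigma\to T^1_q$ factors through $H^1$ of the logarithmic tangent sheaf of this resolution. By that lemma, $T_t\Sigma$ maps to $\fm_qA_q$ for every $q$.

Fix $q\in\Sing X_t$. Proposition~\ref{onto} for $X_t$ now gives a surjection
\[T_tB/T_t\Sigma\longrightarrow T^1_q/\fm_qA_q\oplus\bigoplus_{q'\ne q}T^1_{q'}/A_{q'} .\]
By Theorem~\ref{hodge} the target has dimension $\delta(X)+\dim A_q/\fm_qA_q$. Comparing with \eqref{codim}, we find $A_q=\fm_qA_q$. So $A_q=0$ by Nakayama's lemma, and $q$ is a node by Remark~\ref{node}. Thus $X_t$ is nodal, and it has $\delta(X_t)=\delta(X)$ nodes.
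\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, invariants]
Let $Y$ be a smooth fiber of the Kuranishi family. We have $b_2(X)=b_2(Y)=\rho(X)$ and an exact sequence
\[0\to H_4(Y)\to H_4(X)\to\bigoplus_pH_3(M_p)\stackrel{j}{\longrightarrow}H_3(Y)\to H_3(X)\to0 .\]
Put $\kappa=\dim\ker j$. By \cite[\S3]{NS}, $\rk\Cl(X)=b_4(X)=\rho(X)+\kappa$. Moreover $b_3(X)=b_3(Y)-\sum\mu_p+\kappa$.

The group $IH^3(X)$ is the image of the last map in the exact sequence
\[0\to H^2(X)\to H^2(X_{\rm reg})\to\bigoplus_pH^2(\partial M_p)\to H^3(X)\to H^3(X_{\rm reg}).\]
As $H^2(X_{\rm reg})\simeq H_4(X)$, the kernel of that map has dimension $\sum\sigma_p-\kappa$. We obtain
\begin{equation}\label{genus}
h(X)=h^{1,2}(Y)-\delta(X)+\kappa .
\end{equation}

It remains to show that $X$ and $X'$ have the same $\kappa$. By Lemma~\ref{semi}, the vanishing cycles of the nodes of $X'$ are a basis of an isotropic subspace $I\subset\bigoplus H_3(M_p)$. The map corresponding to $j$ for $X'$ is $j|_I$. Since $\dim I=\delta(X)$, the subspace $I$ is maximal isotropic and contains the radical. The radical contains $\ker j$, because $j$ preserves intersection numbers. Hence $\ker j|_I=\ker j$.
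\end{proof}

\begin{proof}[Proof of Corollary~\ref{severi}]
If $X_t$ is nodal, then $T_tB\to\bigoplus_qT^1_q$ is onto by \eqref{weak}, so its nodes can be smoothed independently. In particular the locus of nodal fibers with $k$ nodes is smooth of codimension $k$. It is constructible, and by Lemma~\ref{semi} its closure is contained in $\{\delta(X_t)\ge k\}$. Conversely, if $\delta(X_t)\ge k$, apply Theorem~\ref{main} to $X_t$ and then smooth all but $k$ of the nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
We have to show that $\delta(X)\le65$, and by Theorem~\ref{main} we may assume that $X$ is nodal. Let $Y$ be a smoothing. If $(-K_X)^3>2$, then $h^{1,2}(Y)\le30$ by the classification of smooth Fano threefolds \cite{IP}, and \eqref{nambound} gives $\delta(X)\le49$.

Let $(-K_X)^3=2$, so that $\rho(Y)=1$ and $h^{1,2}(Y)=52$. If $|{-}K_X|$ is free, then $X$ is a double cover of $\PP_3$ branched along a nodal sextic. It has at most $65$ nodes by \cite{JaRu}.

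Otherwise $X$ is the complete intersection in $\PP(1^4,2,3)$ from the proof of Lemma~\ref{projection}. A small resolution of the node at the base point is fibered over $\PP_1$ by one ruling of $Q$. All fibers are irreducible, and the general one is a smooth del Pezzo surface of degree one. Hence $\rk\Cl(X)\le10$, and \eqref{genus} gives $\delta(X)\le52+9$.

Both bounds are attained by the double solid branched along Barth's sextic with $65$ nodes \cite{Ba}.
\end{proof}

\section{The hypersurface case}

\noindent To pass from abstract to embedded deformations we only need versality.

\begin{proof}[Proof of Corollary~\ref{hyper}]
The threefold $X$ is a hypersurface contained in the smooth locus of $\PP=\PP_4$ or $\PP=\PP(1^4,3)$. The Euler sequence gives $H^1(X,T_\PP|_X)=0$, so the linear system of $X$ is a versal family. In the second case we complete the square, and the nodes of $y^2=f_6$ correspond to the nodes of the surface $f_6=0$. The claim now follows from Corollary~\ref{severi} and Lemma~\ref{semi}.
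\end{proof}

\begin{example}
A double point $z^2=f(x,y)$ of a sextic surface contributes the $\delta$-invariant of the curve $f=0$ to $\delta(X)$. Over an ordinary triple point the double solid has $\mu_p=8$ and $\sigma_p=0$, so the contribution is $4$.

There exist sextics whose singularities are ten ordinary triple points \cite{EPS}. Such a surface is a limit of sextics with $40$ nodes, and not of sextics with more. Here $\bigoplus T^1_p$ has dimension $80$. The space of sextic forms has dimension $84$, and the sextics in the Jacobian ideal form a subspace of dimension greater than four which maps to zero. So the singular points cannot be deformed independently.
\end{example}

\end{document}
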